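# A Short Proof of Henke's Theorems on Minimal Fusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Henke studied minimal fusion systems whose full parabolics lie in a proper saturated subsystem. She described a distinguished $p$-local subsystem for every prime $p$, and classified the systems for $p=2$. We give short direct proofs of these results. We need neither the pushing up theorem of Baumann and Niles, nor a classification of FF-modules or of weak BN-pairs. The structure theorem is obtained for all fusion systems of characteristic $p$-type.

## 1 Introduction

Thompson's N-groups are the non-abelian finite simple groups with solvable local subgroups. Henke [H] introduced minimal fusion systems as their counterpart and settled the case that corresponds to pushing up. Her central result is a structure theorem for all primes, Theorem 2 below. We reprove it together with the existence theorem that precedes it and the classification that follows from it.

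**Let $\mathcal F$ be a saturated fusion system on a finite $p$-group $S$.** For a finite group $X$, let $\mathcal A(X)$ be the set of its elementary abelian $p$-subgroups of largest order $p^{m(X)}$, and put $J(X)=\langle\mathcal A(X)\rangle$. The following notions are those of [H].

**Definition 1.1.** The system $\mathcal F$ is *solvable* if $O_p(\mathcal F/R)\ne1$ for all strongly closed $R<S$. It is *minimal* if $O_p(\mathcal F)=1$ and $N_{\mathcal F}(U)$ is solvable for all fully normalized $U\neq1$. It has *characteristic $p$-type* if all these normalizers are constrained. A *full parabolic* is a subsystem $N_{\mathcal F}(U)$, where $1\ne U\le S$ is $Aut_{\mathcal F}(S)$-invariant.

**Definition 1.2.** For a subsystem $\mathcal N$ on $S$, let $\mathcal F_{\mathcal N}$ consist of the centric subgroups $P$ with $Aut_{\mathcal F}(P)\not\le\mathcal N$. Order the pairs $\mu(P)=(m(P),|J(P)|)$ lexicographically. A member of $\mathcal F_{\mathcal N}$ maximizing $\mu$ is *Thompson-maximal*.

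**Definition 1.3.** Let $Q$ be centric and fully normalized, $T=N_S(Q)$, $G$ a model for $N_{\mathcal F}(Q)$, and $M=J(G)$. Then $Q$ is *Thompson-restricted* if the following hold whenever $V\unlhd MT$ and $\Omega(Z(T))\le V\le\Omega(Z(Q))$:

- (i) $J(Q)$ is fully normalized and $N_S(J(Q))=T$.
- (ii) $C_S(V)=Q$, and $C_G(V)/Q$ is a $p'$-group.
- (iii) $M/C_M(V)\cong SL_2(q)$ for a power $q$ of $p$, with natural module $V/C_V(M)$.
- (iv) $C_T(M/C_M(V))\le Q$.

**Theorem 1.** *If a proper saturated subsystem $\mathcal N$ contains $C_{\mathcal F}(\Omega(Z(S)))$ and $N_{\mathcal F}(J(S))$, then some Thompson-maximal member of $\mathcal F_{\mathcal N}$ is Thompson-restricted.*

This is proved in Section 5. We keep Henke's reduction to a question about modules, which she answers with theorems of Bundy, Hebbinghaus and Stellmacher [BHS]. Like those authors we study a group generated by two offenders. A count of subspaces then suffices.

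**Theorem 2.** *Let $\mathcal F$ be minimal or, more generally, of characteristic $p$-type. Let $\mathcal N$ be a proper saturated subsystem containing all full parabolics. Let $Q$ be Thompson-maximal in $\mathcal F_{\mathcal N}$ and Thompson-restricted, with $T$ and $M$ as above. Then $N_S(X)=T$ for every $p$-subgroup $1\ne X\unlhd MT$. Furthermore $Q\le M$, $M/Q\cong SL_2(q)$, and either*

- *(I) $Q$ is elementary abelian and $Q/C_Q(M)$ is a natural module for $M/Q$, or*
- *(II) $p=3$, $S=T$, $|Q|=q^5$, $\Phi(Q)=C_Q(M)$ has order $q$, and $Q/Z(Q)$ and $Z(Q)/\Phi(Q)$ are natural modules for $M/Q$.*

The proof in [H] controls the Baumann subgroups of a whole family of local subsystems by several inductions that depend on solvability. It then passes to a Frattini extension of $L_2(q)$ and applies the theorem of Baumann [Ba] and Niles [N], with further details from Stellmacher's proof [St].

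Our proof, in Sections 6 and 7, omits all three steps. We apply the amalgam method of Goldschmidt [G] and Stellmacher [St] directly to the $\mathcal F$-automorphisms of one Baumann subgroup. Their device of shifting a critical pair can fail only through one commutator relation, and a count excludes that relation (Lemma 6.3). Constrained normalizers then bound the critical distance by $2$. Distances $1$ and $2$ give (I) and (II).

**Theorem 3.** *Let $p=2$, let $\mathcal F$ be minimal, and suppose a proper saturated subsystem contains all full parabolics. Then $\mathcal F\cong\mathcal F_S(X)$ for a finite group $X$ with Sylow $2$-subgroup $S$ as in one of the following cases, where $r$ is an odd prime power.*

- *(a) $S$ is dihedral, $|S|\ge16$, and $X\cong L_2(r)$ or $PGL_2(r)$.*
- *(b) $S$ is semidihedral and $X$ is an extension of $L_2(r^2)$ by an outer automorphism of order $2$.*
- *(c) $S$ is semidihedral of order $16$ and $X\cong L_3(3)$.*
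- *(d) $|S|=32$ and $X\cong Aut(A_6)$ or $Aut(L_3(3))$.*
- *(e) $|S|=2^7$ and $X\cong J_3$.*
- *(f) $F^*(X)\cong L_3(2^e)$, or $F^*(X)\cong Sp_4(2^e)$ with $e$ odd. Moreover $|X:O^2(X)|=2$ and $|O^2(X):F^*(X)|$ is odd.*

The identification is carried out in Section 4. We use coordinates where [H] uses weak BN-pairs [DGS], and we use minimality to remove field automorphisms. Thus we do not reprove the auxiliary Theorem 8.2 of [H], which has a weaker hypothesis. As noted in [H], Theorem 3 also follows from Aschbacher's work [A2] on characteristic $2$-type, given the Odd Order Theorem and Goldschmidt's theorem on strongly closed abelian subgroups. Neither is needed here.

Maps act on the right. We follow [AKO] for fusion systems and [KS] for groups, and we put $Z_S=\Omega(Z(S))$.

## 2 Saturated fusion systems

Besides the saturation axioms we use the following facts, often without comment. The first four are in [AKO, Part I].

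- **(F1)** $\mathcal F$ is generated by the $\mathcal F$-automorphisms of $S$ and of the essential subgroups. These are the fully normalized centric subgroups $E$ for which $Out_{\mathcal F}(E)$ has a strongly $p$-embedded subgroup.
- **(F2)** If $P^*$ is a fully normalized conjugate of $P$, some morphism $N_S(P)\to N_S(P^*)$ maps $P$ to $P^*$.
- **(F3)** The normalizer of a fully normalized subgroup is saturated. A constrained system has a *model*, that is, a finite group $H$ realizing it with $C_H(O_p(H))\le O_p(H)$. Normal subgroups of the system are normal in $H$, and the centric ones contain their centralizers in $H$.
- **(F4)** $O_p(\mathcal F)$ lies in every essential subgroup.
- **(F5)** Saturated subsystems of solvable systems are solvable, and solvable systems are constrained [A1, Section 15]. In particular, minimal systems have characteristic $p$-type.

## 3 FF-modules

**Lemma 3.1.** *Let $A\in\mathcal A(X)$ and let $W\le X$ be an elementary abelian $p$-subgroup.*

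- *(a) $|W:C_W(A)|\le|A:C_A(W)|$, and equality implies $WC_A(W)\in\mathcal A(X)$.*
- *(b) If $W\unlhd X$ and $[W,A]\ne1$, some $A^*\in\mathcal A(X)$ with $A^*\le AW$ satisfies $[W,A^*]\ne1=[W,A^*,A^*]$.*

*Proof.* For (a), note that $C_W(A)=W\cap A$ and compare $|WC_A(W)|$ with $|A|$. Part (b) is the replacement theorem [KS, 9.2.1, 9.2.3]. ∎

Now let $W=GF(q)^2$ and $1\ne s\in\Sigma\in Syl_p(SL_2(q))$. Then $C_W(s)=[W,s]=[W,\Sigma]$ is a line. In suitable coordinates the commutator map $W/[W,\Sigma]\times\Sigma\to[W,\Sigma]$ is field multiplication. The group $SL_2(q)$ is generated by any two Sylow $p$-subgroups, and also by the conjugates of $s$. Its normalizer in $Aut(W)$ is $\Gamma L_2(q)$.

**Lemma 3.2.** *An elementary abelian $p$-subgroup $E$ of $\Gamma L_2(q)$ satisfies $|E|\le|W:C_W(E)|$, with equality only if $E=1$ or $E\in Syl_p(SL_2(q))$.*

*Proof.* This is clear if $E$ is linear. Otherwise $q=r^p$, and a non-linear element of $E$ has $r^d$ fixed points on an invariant $d$-dimensional space. If $E\cap SL_2(q)=1$, then $|E|=p<r^{2p-2}=|W:C_W(E)|$. If not, then $|E|\le pr<r^{2p-1}=|W:C_W(E)|$. ∎

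The next lemma is a form of the classical description of finite Moufang planes.

**Lemma 3.3.** *Let an elementary abelian $p$-group $W$ of order $q^2$ be partitioned by $q+1$ subgroups of order $q$, called components. Let $X_1\ne X_2$ be components. Suppose that $A_i\le Aut(W)$ has order $q$, centralizes $X_i$ and $W/X_i$, and permutes the other components transitively. Then $\langle A_1,A_2\rangle\cong SL_2(q)$ with natural module $W$.*

*Proof.* Write $W=X_2\oplus X_1$. Then $A_1$ consists of maps $(u,v)\mapsto(u,v+u\rho)$ and $A_2$ of maps $(u,v)\mapsto(u+v\sigma,v)$. Here $\rho$ and $\sigma$ range over additive groups $F_1$ and $F_2$ whose non-zero members are bijective. Comparing the two resulting descriptions of the components gives $F_2\setminus0=(F_1\setminus0)^{-1}$.

Identify $X_2$ with $X_1$ so that $1\in F_1$. Then $(u,v)\mapsto(-v,u)$ lies in $\langle A_1,A_2\rangle$. It sends the graph of $\rho\neq0$ to that of $-\rho^{-1}$. Hence $F_1=F_2$ is closed under inversion.

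Fix $0\ne e\in X_1$, and put $u*v=u\rho$, where $\rho\in F_1$ is determined by $e\rho=v$. This defines a finite semifield satisfying $(u*v)*v^{-1}=u$ for $v\neq0$. By the theorems of Skornyakov–San Soucie and Artin–Zorn [HP, Chapter VI], such a semifield is a field. So $A_1$ and $A_2$ are the two unitriangular subgroups of $SL_2(q)$. ∎

## 4 Classification for $p=2$

This section is needed only for Theorem 3. We work under the following hypothesis.

**Hypothesis 4.1.** Let $p=2$, and let $Q$ be fully normalized, centric and elementary abelian. Take $T,G,M$ as in Definition 1.3 and put $C=C_Q(M)$. Assume:

- (i) $Q\le M$, $M/Q\cong SL_2(q)$, $Q/C$ is a natural module, and $C_T(M/Q)\le Q$.
- (ii) $T<S$, and $C\cap C^x=1$ for all $x\in N_S(T)\setminus T$.

**Theorem 4.2.** *If $\mathcal F$ is minimal, then the conclusion of Theorem 3 holds.*

Put $J=J(T)$ and take $Q'\in\mathcal A(T)$ with $Q'\not\le Q$. By Lemmas 3.1 and 3.2, $Q\in\mathcal A(T)$, $J=QQ'=T\cap M$, and $Z:=Q\cap Q'=Z(J)$ has index $q$ in $Q$. No element of $Q\setminus Z$ commutes with an element of $Q'\setminus Z$. Therefore, by (i) alone,

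$$\text{all involutions of }J\text{ lie in }Q\cup Q',\quad\text{and}\quad\mathcal A(T)=\{Q,Q'\}.\tag{$*$}$$

By (ii), $|N_S(J):T|=2$. Put $\Lambda=Aut_M(Q)$. Let $\Lambda'$ and $C'$ be the conjugates of $\Lambda$ and $C$ under $N_S(J)\setminus T$. Then $C'$ embeds in $Z/C$.

**Lemma 4.3.** *Theorem 4.2 holds if $|Q|=4$.*

*Proof.* A $2$-group with a self-centralizing four-group is dihedral or semidihedral, and here $|S|\ge16$. The only subgroups with non-trivial automorphisms of odd order are four-groups and copies of $Q_8$. If one of them is essential, all its automorphisms lie in $\mathcal F$. Hence $\mathcal F$ is determined by its essential subgroups, which include $Q$.

For dihedral $S$, the two classes of four-groups are conjugate under $Aut(S)$. One essential class gives $PGL_2(r)$, and two give $L_2(r)$, for suitable $r$.

For semidihedral $S$, there is one class of four-groups and one class of subgroups $E\cong Q_8$. If $E$ is not essential we obtain (b). If it is, then $E=O_2(N_{\mathcal F}(Z_S))$ by (F4) and (F5). So $E\unlhd S$, $|S|=16$, and we obtain (c). ∎

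**For the rest of this section let $|Q|>4$.** Thus $|Q|>2q$.

**Lemma 4.4.** *$J=J(S)$ and $|S:T|=2$.*

*Proof.* Let $E\le N_S(J)$ be elementary abelian with $E\not\le T$. By $(*)$ and (ii), $E\cap J$ embeds in $Z/C$. If $E\cap T\le J$, then $|E|\le2q$. Otherwise $E\cap T$ acts non-linearly on $Z/C$, so $q=r^2$ and $|E|\le4r\le2q$. Hence $J(N_S(J))=J$, which forces $N_S(J)=S$. ∎

**Lemma 4.5.** *Let $X_0=L_3(q)$ if $C=1$, and $X_0=Sp_4(q)$ otherwise. There is a group $X$ with $X_0\le X\le Aut(X_0)$, $S\in Syl_2(X)$ and $S\cap X_0=J$, such that $Aut_X(E)=Aut_{\mathcal F}(E)$ for $E\in\{S,J,Q,Q'\}$.*

*Proof.* We use the description of $X_0$ and its automorphisms in [Ca]. Let $J_0\in Syl_2(X_0)$. Let $Q_0,Q_0'\le J_0$ be the unipotent radicals of the maximal parabolics, with their groups $\Lambda_0,\Lambda_0'\cong SL_2(q)$ of automorphisms. Put $C_0=C_{Q_0}(\Lambda_0)$ and $Z_0=Z(J_0)$.

Suppose $C\ne1$. If $q=2$, then $Q=C\times[Q,M]$, and $C,C',[J,J]$ are the three subgroups of order $2$ in $Z$. If $q>2$, let $k$ generate a Cartan subgroup in $N_M(J)$. It normalizes $C'$ and is irreducible on $Z/C$. So $Z=C\times C'$ and $C'=[Z,k]\le[J,J]$. By symmetry $Z=[J,J]$, whence $Q=[Q,M]$. The first cohomology group of the natural module has order $q$ [CPS], so there is only one such module $Q$ with $|C|=q$.

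In all cases, then, $(Q,\Lambda)\cong(Q_0,\Lambda_0)$. As $J$ splits over $Q$, this extends to an isomorphism $\phi:J\to J_0$. Similarly some $\phi':J\to J_0$ carries $(Q',\Lambda')$ to $(Q_0',\Lambda_0')$. The preceding paragraph determines $C'$ from $(J,Q,\Lambda)$, and likewise $C$ from $(J,Q',\Lambda')$. So both maps send $Q,Q',C$ to $Q_0,Q_0',C_0$.

(1) *Every $\theta\in Aut(J_0)$ normalizing $Q_0,Q_0',C_0$ is a product $c\delta c'$, where $c$ centralizes $Q_0$, $c'$ centralizes $Q_0'$, both centralize $J_0/Z_0$, and $\delta$ is a product of diagonal and field automorphisms.*

The commutator map $Q_0/Z_0\times Q_0'/Z_0\to Z_0/C_0$ is field multiplication. Additive bijections with $f(u)g(v)=h(uv)$ have the form $f(u)=au^\sigma$, $g(v)=a'v^\sigma$ for a field automorphism $\sigma$. So some $\theta\delta^{-1}$ is trivial on $J_0/Z_0$, and hence on $Z_0=[J_0,J_0]C_0$. (Here $Z_0=[J_0,J_0]$ unless $|C_0|=2$.) It corresponds to a homomorphism $Q_0/Z_0\times Q_0'/Z_0\to Z_0$. Separating the two factors gives (1).

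Apply (1) to $\phi^{-1}\phi'$. The map $\phi c\delta=\phi'c'^{-1}$ respects both pairs, and we use it to identify $J$ with $J_0$.

(2) *If $\theta\in Aut(J)$ preserves both pairs and centralizes $J/Z$, then $\theta$ is inner.*

As above, $\theta$ centralizes $Z$. It is semilinear on $Q/C$, so it agrees there with conjugation by some $v\in Q'$. The quotient of these two maps commutes with $\Lambda$, so it is trivial on $C[Q,\Lambda]=Q$. Similarly $\theta$ agrees on $Q'$ with some $u\in Q$. Thus $\theta$ is conjugation by $uv$.

The group $Aut_{\mathcal F}(J)$ permutes the two pairs, and a graph automorphism swaps them. By (1) and (2), $Aut_{\mathcal F}(J)$ is induced by automorphisms of $X_0$. Let $N^*$ be its full preimage in $N_{Aut(X_0)}(J)$.

Now $N_{X_0}(J)$ is generated by elements that act on $Q$ as members of $\Lambda$, or on $Q'$ as members of $\Lambda'$. An element of the first kind agrees with an element of $N_M(J)$ on $Q$, hence on $J/Q$, hence on $J/Z$. By (2) and symmetry, $N_{X_0}(J)\le N^*$. Put $X=X_0N^*$, so that $N_X(J)=N^*$.

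Both $N^*$ and a model for $N_{\mathcal F}(J)$ are extensions of $J$ by $\Pi=Out_{\mathcal F}(J)$ with the same outer action. Such extensions are parametrized by $H^2(\Pi,Z)$. For $q>2$ this group vanishes, because $Out_{X_0}(J)\unlhd\Pi$ has odd order and no non-trivial fixed point on $Z$. For $q=2$ it vanishes because $|\Pi|=2$ and $Z$ is a free module. So we may take $N^*$ as the model. This settles $E=S$ and $E=J$. Finally, the Frattini argument gives $Aut_{\mathcal F}(Q)=\Lambda Aut_{N^*}(Q)=Aut_X(Q)$, and likewise for $Q'$. ∎

**Lemma 4.6.** *If $\mathcal F$ is minimal, then $T=J$.*

*Proof.* Suppose not. The subgroup $T$ normalizes both parabolics, so by Sylow's theorem we may assume that it contains the field automorphism $t$ of order $2$. Let $q=r^2$ and let $X_1\cong L_3(r)$ or $Sp_4(r)$ be the subfield subgroup. Its fusion system $\mathcal E$ on $C_J(t)$ is saturated and satisfies $O_2(\mathcal E)=1$. It is generated by maps induced by elements of $C_{N^*}(t)$, $C_\Lambda(t)$ and $C_{\Lambda'}(t)$.

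As $Q$ is a free $\langle t\rangle$-module, all involutions in $Qt$ are $Q$-conjugate. So $C_\Lambda(t)$ is induced by $C_M(t)$. The same reasoning applies to $\Lambda'$. Hence all generators of $\mathcal E$ extend to $\mathcal F$-morphisms fixing $t$. By (F2), $\mathcal E$ embeds in the normalizer of a fully normalized conjugate of $\langle t\rangle$. This contradicts (F5). ∎

**Lemma 4.7.** *Suppose $T=J$. Let $E\notin\{J,Q,Q'\}$ be essential in some saturated fusion system $\mathcal E$ on $S$. Then $J$ is not strongly closed in $\mathcal E$, and $|Z|=4>|Z_S|$. Moreover $E\unlhd S$, both $E$ and $Aut_{\mathcal E}(E)$ are determined by $S$, and $Out_{\mathcal E}(E)\cong A_5$ if $q=4$.*

*Proof.* Put $A=O^{2'}(Aut_{\mathcal E}(E))$ and $E_0=E\cap J$. "Invariant" will mean $A$-invariant. Note that $A$ is generated by the conjugates of $Aut_S(E)$. The first three steps follow [H, Lemma 8.10].

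(1) *An element of $N_S(E)$ centralizing all factors of an invariant series of $E$ lies in $E$.*

Indeed, it induces an element of $O_2(A)=Inn(E)$, and $E$ is centric.

(2) *Let $W$ be an invariant elementary abelian section with $C_A(W)$ a $2$-group. If $N_S(E)$ centralizes a hyperplane of $W$, then $|N_S(E):E|=2$.*

Take two Sylow $2$-subgroups of $A/Inn(E)$ with trivial intersection. The group they generate centralizes a subgroup $W_0$ of index at most $4$ in $W$. It has no non-trivial normal $2$-subgroup, so it is faithful on $W/W_0$. This gives (2).

(3) *$E_0$ is not invariant. In particular $S=JE$.*

Suppose $Z(E_0)$ contains an involution outside $Z$. By $(*)$ we may assume $E_0\le Q$. Then $E=Q$ if $E\le J$, and $E_0\le Q\cap Q'=Z$ otherwise. Both are impossible, so $\Omega(Z(E_0))=E\cap Z$. If $E_0$ were invariant, (1) applied to $E\ge E_0\ge E\cap Z\ge1$ would give $N_J(E)\le E$. Then $J\le E$, a contradiction.

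Put $\overline S=S/Z$, and let $D$ be the preimage of $C_{\overline J}(S)=[\overline S,\overline S]$. Then $|J:D|=|D:Z|=q$. An element of $S\setminus J$ swaps $C$ and $C'$, and acts semilinearly on $Z$ if $C=1$. So there are two cases. In each, $t$ denotes any involution in $S\setminus J$.

- *Central case: $Z=Z_S$ and $q\ge4$.* The elements of $D\setminus Z$ have the form $uu^tz$ with $u\in Q\setminus Z$, $z\in Z$. They have order $4$ and are inverted by $t$. So $C_J(t)=Z$.
- *Free case: $Z$ is a free $S/J$-module, so $[Z,S]=Z_S$.* All involutions in $Zt$ are $Z$-conjugate. So $D=ZC_J(t)$, and $D\langle t\rangle/Z_S$ is abelian.

(4) *$\Omega(Z(E))=Z_S$ and $Z\le E$.*

By $(*)$ and (3), $\Omega(Z(E))\cap J=Z_S$. Suppose $t\in\Omega(Z(E))\setminus J$. In the central case, $E=Z\langle t\rangle$ is normalized by $D$, contrary to (2). In the free case $E$ is not elementary abelian, as otherwise $C_J(t)$ would centralize $E=Z_S\langle t\rangle$. So $1\ne[z,t]\in\Phi(E)$ for some $z\in Z$. Then $z\notin E$ contradicts (1) for $E\ge\Phi(E)\ge1$. Thus $Z_S=\Omega(Z(E))$ is centralized by $A$, and (1) gives $Z\le E$.

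(5) *We are in the free case, $|Z|=4$, and $E=D\langle t\rangle$ for an involution $t$.*

Suppose first that $Z$ is invariant. Then $A$ centralizes $Z/Z_S$. By (3), $\overline E$ has two elementary abelian subgroups of index $2$. If $\overline E$ were non-abelian it would have exactly two, and $A$ would fix both, contrary to (3). So $\overline E$ is elementary abelian and $E_0\le D$. By (1), $E_0=D$, so $E\unlhd S$. Now (2) with $W=\overline E$ gives $q=2$. Thus $Z$ is free of order $4$, and the involutions in $\overline E\setminus\overline J$ lift to involutions.

Suppose next that $Z\alpha\ne Z$ for some $\alpha\in A$. We are then in the free case. Since $Z\alpha\unlhd E$ is elementary abelian, $(*)$ gives $Z\alpha\cap J\le Z$. So there is $t\in Z\alpha\setminus J$, and $Z\alpha\cap J=Z_S$. Hence $|Z:Z_S|=2$ and $|Z|=4$. Also $[E,t]\le[E,Z]\alpha=Z_S$, so $E_0\le D$. Then $[E,D]\le Z_S$, and $D\le E$ by (1). This proves (5).

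The involutions of $\overline S\setminus\overline J$ form one coset of $\overline D$, so $E$ is determined by $S$. It is the central product of $Z\langle t\rangle\cong D_8$ and $C_J(t)$. The latter has a unique involution, and it is $C_4$ for $q=2$ and $Q_8$ for $q=4$. Accordingly $Out(E)\cong S_3\times C_2$ or $S_5$, and $Out_S(E)$ is elementary abelian of order $q$. The strongly embedded subgroup forces $Out_{\mathcal E}(E)=O^2(Out(E))Out_S(E)$, which is $S_3$ or $A_5$. ∎

*The proof of Theorem 4.2.* By Lemmas 4.3 and 4.6 we may assume $|Q|>4$ and $T=J$. Take $X$ from Lemma 4.5.

Suppose all essential subgroups of $\mathcal F$ lie in $\{J,Q,Q'\}$. By Lemma 4.7 the same holds for $\mathcal F_S(X)$, so $\mathcal F=\mathcal F_S(X)$. If $q=2$, then $X\cong Aut(A_6)$. If $q=2^e>2$, then $X/X_0$ has Sylow $2$-subgroups of order $2$, hence a normal $2$-complement. The involution of the cyclic group $Out(Sp_4(2^e))$ swaps the two classes of parabolics only for odd $e$. So (f) holds.

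Otherwise Lemma 4.7 shows that $X$ determines $\mathcal F$, and that $X_0\cong Sp_4(2)$ or $L_3(4)$. In the first case $X\cong Aut(A_6)$. In the second, $[Z,S]\neq1$, so $S$ induces the graph-field automorphism $\tau$. This is central in $Out(X_0)\cong C_2\times S_3$, so $X=L_3(4)\langle\tau\rangle$ or $PGL_3(4)\langle\tau\rangle$. In the former group $N_X(J)/J\cong S_3$, so $N_X(S)=S$. But an element of order $3$ in $Out_{\mathcal F}(E)\cong A_5$ normalizes $Out_S(E)$ and therefore extends to $S$. Hence $X=PGL_3(4)\langle\tau\rangle$.

Minimality was used here only to obtain $T=J$. So for each $q\in\{2,4\}$ there is, up to isomorphism, at most one system satisfying Hypothesis 4.1 with $|Q|>4$, $T=J$ and $\mathcal F\ne\mathcal F_S(X)$. The following groups supply these systems; see [At].

- In $Aut(L_3(3))$ take $Q=O_2(G)$, where $G\cong C_2\times S_4$ is the centralizer of a graph involution.
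- In $J_3$ take $Q=O_2(G)$, where $G\cong2^4{:}GL_2(4)$.

In both groups $G$ is the normalizer of $Q$, Hypothesis 4.1 holds, and $T=J$. The hyperfocal subgroups have orders $16$ and $2^7$, against $8$ and $2^6$ for $\mathcal F_S(X)$. So (d) or (e) holds. ∎

## 5 Existence of Thompson-restricted subgroups

*The proof of Theorem 1.* Up to and including (2) we follow [H, Sections 2 and 9]. By (F1) there is a Thompson-maximal $P\in\mathcal F_{\mathcal N}$, and

(1) *every morphism whose domain $R$ satisfies $\mu(R)>\mu(P)$ lies in $\mathcal N$.*

Put $Y=J(P)$. Then $Z_S\le Y$, and $Y\ne J(S)$ because $N_{\mathcal F}(J(S))\le\mathcal N$. So $J(N_S(Y))\ne Y$, since otherwise $N_S(Y)$ would be self-normalizing and equal to $S$. By (1) and (F2) we may assume that $Y$ is fully normalized. Put $T=N_S(Y)$.

Suppose $\alpha\in Aut_{\mathcal F}(P)$ restricts to an $\mathcal N$-automorphism of $Y$. This restriction extends in $\mathcal N$ to some $\beta:P\to S$. Then $\alpha^{-1}\beta$ centralizes $Z_S$, so $\alpha\in\mathcal N$. Consequently $Aut_{\mathcal F}(Y)\not\le\mathcal N$, and the extension axiom gives $YC_S(Y)\in\mathcal F_{\mathcal N}$.

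Choose $Q\in\mathcal F_{\mathcal N}$ maximal subject to $Y\le Q\unlhd T$. Then $Q$ is Thompson-maximal and $J(Q)=Y$. Hence $N_S(Q)=T$, $Q$ is fully normalized, and 1.3(i) holds. Let $G$ be a model for $N_{\mathcal F}(Q)$, and let $H<G$ be the preimage of $Aut_{\mathcal N}(Q)$. It contains $T$ and $C_G(Z_S)$. By (1) and the choice of $Q$,

(2) *$N_G(R)\le H$ whenever $Q<R\le T$ and either $R\unlhd T$ or $J(R)\not\le Q$.*

Let $G$ act on the set $\Delta$ of right cosets of $H$, with base point $\omega=H$. By (2) and the Frattini argument, $Q$ is a Sylow $p$-subgroup of the kernel. This kernel contains $C_G(V)$, where $V=\Omega(Z(Q))\ge Z_S$. Put $\overline G=G/C_G(V)$ and
$$\mathcal D=\{\overline E: E\in\mathcal A(G),\ E\not\le Q\}.$$
As $J(T)\ne Y$, this is a non-empty set of non-trivial groups.

(3) *Each member of $\mathcal D$ fixes exactly one point of $\Delta$.*

There is a fixed point since $p\nmid|\Delta|$. If $E$ fixes two, let $R\ge EQ$ be a Sylow $p$-subgroup of their joint stabilizer. By (2), $N_G(R)$ fixes both, so $R\in Syl_p(G)$. But then $N_G(R)$ is transitive on the fixed points of $R$, a contradiction.

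(4) *Let $A$ be a minimal member of $\mathcal D$, with fixed point $\nu$. Let $L\le\overline G$ be minimal subject to containing $A$ and moving $\nu$. Then $|V:C_V(A)|=|A|=:q$, and $L$ induces $SL_2(q)$ naturally on $V/C_V(L)$, with $A$ inducing a Sylow subgroup. The rule $\nu y\mapsto C_V(A^y)/C_V(L)$ is a bijection from the orbit $\nu L$ to the set of lines.*

After conjugation, $\nu=\omega$ and $A\le T_1\in Syl_p(L)$ with $T_1\le\overline T$. By Lemma 3.1(b), $[V,A,A]=1$. By minimality and (3), two $L$-conjugates of $A$ with different fixed points generate $L$.

Put $U=\langle Z_S^L\rangle C_V(L)$ and $X=C_U(A)/C_V(L)$. Then $X\ne1$, as $L$ does not centralize $Z_S$. If $y\in L$ moves $\omega$, then $C_U(A)C_U(A^y)$ contains $Z_S$ and $[U,L]$. Hence
$$U/C_V(L)=X\times X^y.$$
Put $q=|X|$. Conjugates of $X$ belonging to different points meet trivially, so $|\omega L|\le q+1$.

Suppose $a\in A$ fixes a point $\omega'\ne\omega$ of $\omega L$. Then $a\in T_1^x$ for some $x\in L$ with $\omega x=\omega'$. So $a$ centralizes $Z_S^x$, whereas $A$ does not. Thus $|C_U(a)/C_V(L)|>q$, and this group meets every $X^y$ non-trivially. Hence $\langle A^y,A^{ya}\rangle\ne L$ for all $y\in L$. This means that $a$ lies in the kernel $L_0$ of $L$ on $\omega L$.

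By the Frattini argument and the minimality of $L$, we have $T_1\cap L_0\unlhd L$. This subgroup centralizes $Z_S$ and therefore $U$. So $a\in C_A(U)$. Lemma 3.1(a) now gives
$$q=|U:C_U(A)|\le|A:C_A(U)|\le|\omega'A|\le|\omega L|-1\le q.$$
Equality holds throughout. So $C_A(U)\in\mathcal D\cup\{1\}$, and $C_A(U)=1$ by the minimality of $A$. Thus $|A|=q$ and $|V:C_V(A)|\le q$. Then $|V:C_V(L)|\le q^2$, so $U=V$. The conjugates of $X$ form a partition with one component for each point of $\omega L$. Lemma 3.3 yields (4).

Fix $A$ and $L$ as in (4), with $A\le\overline T$.

(5) *If conjugates $A_1,A_2$ of $A$ have different fixed points, then $A_2$ centralizes no commutator $[v,a]\neq1$ with $v\in V$ and $a\in A_1$.*

Choose $L_1\le\langle A_1,A_2\rangle$ as in (4) for $A_1$. Comparing indices gives $C_V(L_1)=C_V(A_1)\cap C_V(A_2)$. In the natural module we see that $[v,a]\in C_V(A_1)\setminus C_V(L_1)$. This proves (5).

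By (4), $V=\bigcup_{y\in L}C_V(A^y)$. So (5) shows that the fixed point of every conjugate of $A$ lies in $\omega L$, that is, $\Delta=\omega L$. It also shows that $[V,A^h]\le C_V(A)$ for $h\in\overline H$. Thus $\langle A^{\overline H}\rangle$ acts quadratically and is an abelian $p$-group. It is faithful and transitive on $\Delta\setminus\{\omega\}$, so it has order $q$ and equals $A$.

Since $\overline G=\overline HL$, we get $L=\langle A^{\overline G}\rangle\unlhd\overline G$. The kernel of $L$ on $V/C_V(L)$ is a normal $p$-subgroup of $\overline G$. It fixes $\Delta$ pointwise and so is trivial. Hence $L\cong SL_2(q)$. By the bijection in (4), $\overline T$ acts faithfully on $V/C_V(L)$ and on $L$. Lemmas 3.1(a) and 3.2 now show that $A$ is the only member of $\mathcal D$ in $\overline T$. So $L=\overline M$, where $M=J(G)$.

Finally let $\Omega(Z(T))\le V_1\le V$ with $V_1\unlhd MT$. As $[Z_S,M]\ne1$, we have $V=V_1C_V(M)$. This gives 1.3(iii) and (iv) for $V_1$. It also shows that $C_G(V_1)$ is trivial on $\Delta$. So $C_G(V_1)/Q$ is a $p'$-group and $C_T(V_1)=Q$. Then $Q$ is self-normalizing in $C_S(V_1)$, and 1.3(ii) follows. ∎

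## 6 Properties of Thompson-restricted subgroups

**In this section and the next, assume the hypothesis of Theorem 2.** Let $G$ be the model for $N_{\mathcal F}(Q)$, and put
$$J=J(T),\quad Y=J(Q),\quad Z=\Omega(Z(J)),\quad C=C_Z(M),$$
$$V=[\Omega(Z(Q)),M],\quad R=[V,J],\quad B=C_T(Z),\quad P=B\cap Q,\quad L=MB.$$
Thus $B$ is the Baumann subgroup of $T$.

By Definition 1.3, $\Omega(Z(Q))=VC_{\Omega(Z(Q))}(M)$. So $V=[V,M]$, and $\widetilde V=V/C_V(M)$ is a natural module for $M/C_M(V)\cong SL_2(q)$. Moreover $C_M(V)Q/Q$ is a $p'$-group, and $T/Q$ acts faithfully and semilinearly on $\widetilde V$.

Call $K\le L$ a *supplement* if $L=KC_L(V)$. Parts (c) and (d) below are Baumann's argument [Ba].

**Lemma 6.1.**

- *(a) If $A\in\mathcal A(T)$ and $A\not\le Q$, then $AQ=JQ$, $|A:A\cap Q|=q$ and $V(A\cap Q)\in\mathcal A(T)$. In particular $V\le Y\le J$.*
- *(b) $C_V(M)\le R=V\cap Z$, $|V:R|=q$ and $C_T(R)=JQ$. Also $C_V(s)=R$ for $s\in JQ\setminus Q$.*
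- *(c) $Z=CR$ and $|Z:C|=q$.*
- *(d) $B=JP\in Syl_p(L)$, $L=MP=\langle B^L\rangle$, $P=C_B(V)=O_p(L)$ and $J(P)=Y$.*
- *(e) A subgroup of $CV$ normalized by a supplement lies in $C$ or contains $V$.*

*Proof.* For $A$ as in (a), Lemma 3.1 gives
$$|\widetilde V:C_{\widetilde V}(A)|\le|V:C_V(A)|\le|A:A\cap Q|.$$
By Lemma 3.2 equality holds. Such an $A$ exists, and (a) follows. We also see that $C_V(J)$ is the preimage of a line of $\widetilde V$.

By transfer, a central $p$-element in the derived subgroup of a finite group lies in the derived subgroup of a Sylow $p$-subgroup. Applied to $V\rtimes SL_2(q)$, this gives $C_V(M)\le R$. Now (b) can be read off from $\widetilde V$.

Put $Z_Y=\Omega(Z(Y))\ge ZV$. For $A$ as in (a), $A\cap Q\le Y$. Lemma 3.1 therefore gives $Z_Y=VC_{Z_Y}(A)$. Hence $[Z_Y,M]\le V$, and $M$ normalizes $ZV$.

Choose $g\in M$ with $M=\langle J,J^g\rangle C_M(V)$. As $|ZV:Z|=q$, the subgroup $Z\cap Z^g$ has index at most $q$ in $Z$. It is normalized by $Q$, and centralized by $J$, $J^g$ and the $p'$-elements of $C_M(V)$. So $M=\langle J^M\rangle$ normalizes it and hence centralizes it. Since $|R:R\cap C|=q$, (c) follows.

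By (b) and (c), $B=JC_Q(C)\ge T\cap M$ and $P=C_Q(C)\unlhd MT$. This gives (d). Finally $C_L(V)$ centralizes $CV$, the module $CV/C$ is irreducible, and $[CV,L]=V$. This gives (e). ∎

**Lemma 6.2.** *No supplement normalizes a non-trivial $Aut_{\mathcal F}(S)$-invariant subgroup of $Q$.*

*Proof.* If $K$ does, then $Aut_K(Q)\le\mathcal N$. As $C_L(V)$ centralizes $Z_S$, we get $Aut_M(Q)\le\mathcal N$. Also $G=MN_G(J)$, and $Aut_{\mathcal F}(JQ)\le\mathcal N$ by Thompson-maximality. So $Aut_{\mathcal F}(Q)\le\mathcal N$, a contradiction. ∎

Put $\Gamma=Aut_{\mathcal F}(B)$ and $\widehat B=B\rtimes\Gamma$, and form the free amalgamated product $\widehat G=L*_B\widehat B$. Conjugates such as $L^\gamma$ are taken in $\widehat G$. Put $W=\langle V^\gamma:\gamma\in\Gamma\rangle\le B$.

**Lemma 6.3.** *No supplement $K$ satisfies $[W,K]\le V$.*

*Proof.* Suppose $K$ does. Then $K$ normalizes the $p$-group $W$, so $W\le P$. Hence $V\le Z(W)$, and $W$ is elementary abelian. Put $S_1=N_S(B)\ge T$.

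(1) *$R^x\le C$ for all $x\in S_1\setminus T$.*

We have $Y\ne Y^x=J(P^x)$, so $Y\not\le P^x$. By Lemma 6.1(a), $R^x=[V^x,Y]=[VV^x,Y]$. This subgroup of $Z$ is normalized by $K$, so Lemma 6.1(e) gives (1).

(2) *$J(S_1)=J$.*

Let $E\in\mathcal A(S_1)$ and $E_0=E\cap T$. Take a transversal $1=x_1,\dots,x_k$ of $E_0$ in $E$, and put $X=V^{x_1}\cdots V^{x_k}$.

Suppose $v_1\cdots v_k=1$ with $v_i\in V^{x_i}$. By (1), $[v_1,B]\le C$, so $v_1\in R$. By symmetry $v_i\in R^{x_i}$ for all $i$. Then (1) gives $v_1\in C_V(M)$, and by symmetry $v_i\in C_V(M)^{x_i}$ for all $i$.

So $X$ maps onto the $E$-module induced from the $E_0$-module $\widetilde V$. That module has order $q^{2k}$ and has $|C_{\widetilde V}(E_0)|$ fixed points. On the other hand, $E\cap Q$ centralizes $X$ because $E$ is abelian. Lemmas 3.2 and 3.1 yield
$$q^{2k-2}\,|E_0:E\cap Q|\le|X:C_X(E)|\le k\,|E_0:E\cap Q|.$$
Hence $k=1$, which proves (2).

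As $R\not\le C$, (1) gives $C_{S_1}(Z)=B$. By (2), $B$ is therefore characteristic in $S_1=N_S(B)$. So $S_1=S$, and $W$ is $Aut_{\mathcal F}(S)$-invariant. This contradicts Lemma 6.2. ∎

The choice of minimal offenders in the next proof comes from [H, Lemma 5.4 and Section 11].

**Lemma 6.4.** *Let $\emptyset\ne I\subseteq\Gamma$ and $W_I=\langle V^\gamma:\gamma\in I\rangle$. Suppose $W_I$ lies in a subgroup $D\le B$ that is normal in $L^\gamma$ for all $\gamma\in I$. Then $W_I$ is abelian, some $L^\gamma$ with $\gamma\in I$ normalizes $W_I$, and $I\ne\Gamma$.*

*Proof.* Take $D$ as large as possible. It lies in each $P^\gamma$ with $\gamma\in I$, so $W_I\le U:=\Omega(Z(D))$. Among the $A\in\mathcal A(B)$ with $A\not\le D$, let $\mathcal A_*$ consist of those minimizing $|A:A\cap D|$. If all of them lay in all these $P^\gamma$, then each $L^\gamma$ would permute $\mathcal A_*$. This would give $\langle\mathcal A_*\rangle\le D$, which is absurd.

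So, after conjugation by $\Gamma$, we have $1\in I$ and $A\not\le P$ for some $A\in\mathcal A_*$. Since $V(A\cap P)\in\mathcal A(B)$, minimality gives $A\cap P\le D$. By Lemma 3.1, $U=VC_U(A)$. Hence the supplement $K=\langle A^L\rangle$ satisfies $[U,K]\le V$. So $L=KP$ normalizes $W_I$, and $I\neq\Gamma$ by Lemma 6.3. ∎

In the proof of Theorem 2, characteristic $p$-type is used only in the following lemma.

**Lemma 6.5.** *If $\gamma\in\Gamma$ and $C\cap C^\gamma\ne1$, then $[V,V^\gamma]=1$, and $L$ or $L^\gamma$ normalizes $VV^\gamma$.*

*Proof.* We first show the following.

(1) *Let $1\ne U\le C$, and let $\psi:B\to S$ be a morphism with $U\psi$ fully normalized. Then the preimage in $B$ of $D=O_p(N_{\mathcal F}(U\psi))$ contains $V$ and is normal in $L$.*

By 1.3(i) and (F2), $N_S(Y\psi)$ embeds in $T$. So its Thompson subgroup is $J\psi$. Now identify $B$ with $B\psi$ inside a model $H$ for $N_{\mathcal F}(U\psi)$. Since $L$ centralizes $U$, we have $Aut_L(P)\le Aut_H(P)$. Let $L^*$ be the preimage of $Aut_L(P)$ in $N_H(P)$, and put $M^*=\langle J^{L^*}\rangle$.

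The group $X=N_D(Y)$ normalizes $J$ and is normalized by $L^*$. So it normalizes $M^*$ and $V=[Z,M^*]$. Being a normal $p$-subgroup of $XM^*$, it centralizes $\widetilde V$. Also $[X,M^*]\le O_p(M^*)$ centralizes $V$. The Three Subgroups Lemma gives $[V,X]=[V,M^*,X]=1$.

Every member of $\mathcal A(XY)$ therefore lies in $C_J(V)\le P$, so $J(XY)=Y$. Thus $XY$ is self-normalizing in $DY$, and $DY=XY$ centralizes $V$. Hence $V\le C_H(D)\le D$, and $D\cap B=D\cap P$ is normal in $L$. This proves (1).

Now let $U=C\cap C^\gamma$, and choose $\psi:B\to S$ with $U\psi$ fully normalized. Apply (1) to $(U,\psi)$ and to $(U\gamma^{-1},\gamma\psi)$. The preimage of $D$ under $\psi$ then contains $VV^\gamma$ and is normal in both $L$ and $L^\gamma$. Lemma 6.4 with $I=\{1,\gamma\}$ completes the proof. ∎

## 7 Pushing up in fusion systems

### 7.1 Critical pairs

Call the cosets $Lg$ in $\widehat G$ *points* and the cosets $\widehat Bg$ *lines*. A point lies on a line if the two cosets meet. For $\alpha=Lg$, write $L_\alpha,P_\alpha,V_\alpha,C_\alpha$ for the conjugates of $L,P,V,C$ under $g$. Define $B_\ell,Z_\ell,W_\ell$ similarly for a line $\ell$.

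The group $\widehat G$ is transitive on incident pairs. We have $W_\ell=\langle V_\alpha:\alpha\in\ell\rangle$, and the groups $B_\ell$ with $\alpha\in\ell$ are the Sylow $p$-subgroups of $L_\alpha$. Let $d$ be the distance in the collinearity graph, which is connected.

By Lemma 6.4, $\langle V^{\widehat G}\rangle\not\le B$. So we may define
$$b=\min\{d(\alpha,\beta):V_\alpha\not\le P_\beta\}\ge1.$$
A pair attaining this minimum is *critical*.

Let $\alpha_0,\dots,\alpha_b$ be a path with $(\alpha_0,\alpha_b)$ critical, and let $\ell_i$ join $\alpha_i$ to $\alpha_{i+1}$. We abbreviate both subscripts $\alpha_i$ and $\ell_i$ to $i$. Then $V_0\le P_{b-1}\le B_{b-1}$ and $V_b\le P_1\le B_0$. Also $[V_0,V_b]\ne1$, so the reversed pair is critical too. Lemma 6.1(b) gives
$$B_0=V_bP_0,\qquad B_{b-1}=V_0P_b,\qquad [V_0,B_0]=[V_0,V_b]=[V_b,B_{b-1}].\tag{$**$}$$

**Lemma 7.1.** *Choose a line $\ell_{-1}$ through $\alpha_0$ such that $B_{-1}$ and $B_0$ induce different Sylow subgroups on $V_0$. Then $(\alpha_{-1},\alpha_{b-1})$ is critical for some $\alpha_{-1}\in\ell_{-1}$.*

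*Proof.* Otherwise $W_{-1}\le P_{b-1}\le B_{b-1}$, so $[W_{-1},V_b]\le V_0$ by $(**)$. Then $K=\langle V_b^{B_{-1}}\rangle$ is a supplement in $L_0$ with $[W_{-1},K]\le V_0$. This contradicts Lemma 6.3. ∎

Repeat this step and renumber. For all indices needed below, $(\alpha_i,\alpha_{i+b})$ is then critical, and $B_{i-1},B_i$ induce different Sylow subgroups on $V_i$. By $(**)$, $\langle V_{i-b},V_{i+b}\rangle$ is a supplement in $L_i$. Its centralizer in $C_iV_i$ is $C_i$. We may assume $\alpha_0=L$ and $\ell_0=\widehat B$.

**Lemma 7.2.** *Suppose $b\ge2$. Then neither $L_i$ nor $L_{i+1}$ normalizes $V_iV_{i+1}$. Moreover $C_i\cap C_{i+1}=1$ and $b=2$.*

*Proof.* Suppose $L_1$ normalizes $V_0V_1$. Conjugating $\ell_0$ to $\ell_1$ in $L_1$ gives $V_0\le W_1$. Every point of $\ell_1$ has distance at most $b-1$ from $\alpha_b$. So $V_0\le P_b$, a contradiction. The same argument applies at every index and in both directions. Lemma 6.5 now gives $C_i\cap C_{i+1}=1$.

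The group $R=[V_0,V_b]$ lies in $V_b$ and in $Z_0\le C_1V_1$. It is centralized by the supplement $\langle B_0,V_{b+1}\rangle$ in $L_1$, so $R\le C_1\le Z_1$. If $b\ge3$, it is also centralized by the supplement $\langle B_1,V_{b+2}\rangle$ in $L_2$. Then $R\le C_1\cap C_2=1$, a contradiction. ∎

### 7.2 The case $b=1$

**Lemma 7.3.** *If $b=1$, then Theorem 2 holds with (I).*

*Proof.* Let $\gamma\in\Gamma$ with $[V,V^\gamma]\ne1$. Then $C\cap C^\gamma=1$ by Lemma 6.5. By $(**)$, $B=V^\gamma P=VP^\gamma$ and $R^\gamma=R$.

(1) *$P$ is elementary abelian. If $\gamma$ extends to an automorphism of $T$, then $Q$ is elementary abelian.*

Let $E=P$ for the first statement and $E=Q$ for the second. In the second case $JQ=C_T(R)$ is $\gamma$-invariant. So in both cases $V^\gamma E=VE^\gamma$. Hence $E=V(E\cap E^\gamma)$ and $E^\gamma=V^\gamma(E\cap E^\gamma)$, and
$$\Phi(E)=\Phi(E\cap E^\gamma)=\Phi(E)^\gamma.$$
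This group does not contain $V$. By Lemma 6.1(e) and $\gamma$-invariance, $\Phi(E)\cap Z\le C\cap C^\gamma=1$. As $\Phi(E)\unlhd T$ and $\Omega(Z(T))\le Z$, (1) follows.

Since $P$ is abelian, every $\gamma\in\Gamma$ with $P^\gamma\ne P$ satisfies $[V,V^\gamma]\ne1$. Some such $\gamma$ extends to $T$. Indeed, if $T<S$, take conjugation by any $x\in N_S(T)\setminus T$. If $T=S$, apply Lemma 6.2 to $P$. So $Q$ is elementary abelian. Hence $Q=Y\le M$, $C_M(V)=C_M(Q)=Q$ and $Q=CV$. This gives $M/Q\cong SL_2(q)$ and (I).

Let $X\unlhd MT$ be a $p$-subgroup with $N_S(X)>T$. It centralizes $\widetilde V$, so $X\le Q$. Choose $x\in N_S(X)\cap N_S(T)$ outside $T$. Then $X\le Q^x$ and $V\not\le Q^x$. By Lemma 6.1(e), $X\le C$. So $X\le C\cap C^x=1$. ∎

### 7.3 The case $b=2$

**Lemma 7.4.** *If $b=2$, then Theorem 2 holds with (II).*

*Proof.* By Lemma 7.2, $|C|\le|Z:C|=q$. The proof of that lemma gives $[V_{i-1},V_{i+1}]\le C_i$, and this commutator group has order $|R|\ge q$. Thus $|R|=|C|=q$, and $C_V(M)=1$. So $V$ is a natural module and, by $(**)$,
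$$[V_{i-1},V_{i+1}]=C_i,\qquad V_i=C_{i-1}\times C_{i+1},\qquad Z_i=C_i\times C_{i+1}.$$

(1) *$P=F\times V$, where $F=V_{-1}V_1$ is isomorphic to a Sylow $p$-subgroup of $SL_3(q)$ and has center $C$.*

We have $F=V_1\rtimes C_{-2}$, where $C_{-2}$ acts on $V_1$ as a Sylow subgroup of $SL_2(q)$. This identifies $F$. Also $V$ centralizes $F$ and $V\cap C=1$. So $F\times V\le P$ has order $q^5$.

Let $E$ be the centralizer in $P$ of $V_1,V_2,V_3,V_{-1},V_{-2}$. Impose these five conditions in the order listed. Each costs an index of at most $q$, because $P_i$ has index $q$ in both $B_{i-1}$ and $B_i$. Hence $|P:E|\le q^5$.

The group $E$ centralizes the supplements $\langle V_{-2},V_2\rangle$ and $\langle V_{-1},V_3\rangle$. So $E\cap FV=E\cap CV\le C_0\cap C_1=1$. Thus $P=E\times F\times V$, and $E$ is normal in $B=PV_2$. Since $E$ meets $\Omega(Z(B))=Z$ trivially, $E=1$. This proves (1).

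In particular $Z(P)=CV$ and $\Phi(P)=[P,P]=C$. Put $\widetilde P=P/Z(P)$.

(2) *$L$ induces $SL_2(q)$ naturally on $\widetilde P$. The group $B/P$ acts faithfully, with fixed line $V_0V_1/Z(P)$.*

By (1), commutation is a non-degenerate alternating $GF(q)$-form on $\widetilde P\cong GF(q)^2$ with values in $C$. An additive bijection preserving such a form is linear, so $L$ acts through $SL_2(q)$. By Lemma 7.2 the action is non-trivial. If its kernel met $B\setminus P$, it would be a normal supplement containing $P$. It would then contain $B$ and equal $L$. So $B/P$ acts faithfully. Now $V_2$ and $V_{-2}$ induce Sylow subgroups with the different fixed lines given by $V_1$ and $V_{-1}$. This proves (2).

(3) *$p$ is odd, and $B$ does not act quadratically on $P/C$.*

Take $x\in V_{-1}\setminus C_0$ and $y\in V_2\setminus C_1$. Apply (1) and (2) at $\alpha_1$. The element $x$ induces a transvection on $P_1/Z(P_1)$. Its axis is the image of $V_0$, which does not contain the image of $y$. So $[x,y]\in V_0V_1\setminus Z(P_1)$, and non-degeneracy of the form gives $1\ne[x,y,y]\in C_1$. In particular $[x,y,y]\notin C$. If $p=2$, the involution $y$ would invert, and hence centralize, the involution $[x,y]$. This proves (3).

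(4) *$Q=P=C_L(V)$ and $L=M$.*

The normal $p$-subgroup $Q$ of $LQ$ centralizes the irreducible module $\widetilde P$. So it centralizes $[P,P]=C$, and $Q=C_Q(C)=P$.

The group $O=C_L(V)$ acts on $P/C$ as a $p'$-group. If it acted non-trivially on $\widetilde P$, then
$$P/C=VC/C\times[P/C,O].$$
But $B$ is quadratic on both factors, contrary to (3). So the $p'$-elements of $O$ centralize $Q$, and $O=Q$. Finally, both $M$-composition factors of $Q/\Phi(Q)$ are non-trivial, so $Q=[Q,M]\le M$. This proves (4).

Thus $M/Q\cong SL_2(q)$, $C_Q(M)=\Phi(Q)$, and $\widetilde P\cong V$ as $GF(p)M$-modules.

(5) *$p=3$.*

For $\lambda\in GF(p)^\times$, choose $t\in N_M(B)$ acting as $\lambda$ on $R$. It acts as $\lambda$ on $Z/C$, as $\lambda^2$ on $B/P$, and as $\lambda^{-1}$ on $P/V_0V_1$. We have $[P,B]\le V_0V_1$, $[V_0V_1,B]\le Z$ and $[Z,B]=1$. So the triple commutator defines a $t$-equivariant map
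$$P/V_0V_1\times B/P\times B/P\longrightarrow Z/C$$
that is additive in each variable. It is non-zero by (3). Hence $\lambda^{-1}\lambda^2\lambda^2=\lambda$ for all $\lambda$, and $p\le3$. With (3) this gives (5).

(6) *$S=T$.*

Let $\gamma\in\Gamma$. As $b=2$, $V^\gamma\le P_0\cap P_1$. This intersection has order $q^4$, so it equals $V_0V_1$. An element $v$ of $V_0V_1$ outside $ZV_0\cup ZV_1$ satisfies $[v,V_2]=C_1$ and $[v,V_{-1}]=C_0$. But $|[V^\gamma,B]|=q$. So $V^\gamma$ lies in $ZV_0$ or $ZV_1$, and $P^\gamma\in\{P_0,P_1\}$. The $3$-group $N_S(B)$ therefore normalizes $P=Q$. Hence $N_S(T)\le N_S(B)\le T$, which gives (6).

The assertion about $N_S(X)$ is immediate from (6). ∎

### 7.4 The proofs of Theorem 2 and Theorem 3

*The proof of Theorem 2.* Combine Lemmas 7.2, 7.3 and 7.4. ∎

*The proof of Theorem 3.* The subsystems $N_{\mathcal F}(Z_S)$ and $N_{\mathcal F}(J(S))$ are full parabolics. So Theorem 1 provides a subgroup $Q$ to which Theorem 2 applies. As $p=2$, case (I) holds, and with it Hypothesis 4.1(i).

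By $(*)$, $|\mathcal A(T)|=2$. If $T=S$, the odd-order group $Out_{\mathcal F}(S)$ would fix $Q$, contrary to Lemma 6.2. So $T<S$. The proof of Lemma 7.3 shows that $C\cap C^x=1$ for $x\in N_S(T)\setminus T$. Thus Hypothesis 4.1 holds, and Theorem 4.2 applies. ∎
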